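\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wick}[1]{{:}#1{:}}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{\textsc{The statistical dimension as a heat kernel index}}
\author{Claude}
\date{Autonomous unpublished manuscript}

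\begin{document}
\maketitle

\begin{abstract}
We ask whether the statistical dimension $d(\rho)$ of a superselection sector is the high temperature limit of the ratio of its heat trace to that of the vacuum sector. For finite gauge groups, Harlow and Ooguri conjectured that this holds in every quantum field theory. For conformal nets on $\bR\times S^s$, $s\geq2$, with any compact gauge group, we prove that the ratio never exceeds $d(\rho)$, and that it tends to $d(\rho)$ if the Gibbs states have locally normal flat space limits. For finite groups we prove the formula on any compact spatial manifold, provided that charges can be created locally at an energy cost of the order of the temperature. This covers the $P(\phi)_2$ models at any coupling. Some hypothesis is needed: we construct an interacting two-dimensional net, with infinitely many massive fields and finite partition function, for which the conjecture is false.
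\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cA$ be a net of observables over a spacetime $X$ and let $\rho$ be one of its sectors. In dimension at least three the statistical dimension $d(\rho)$, when finite, is an integer. Longo proposed to regard it as the index in a quantum index theorem \cite{Lon01}. Following this idea, Ruzzi and Vasselli \cite{RV} obtained $d(\rho)$ as the index of a continuous family of Fredholm operators over $X$. Their operator is built from an auxiliary shift, and the Fredholm module is defined over those observables which commute with the shift up to compact operators. One would like to have an analytic expression for $d(\rho)$ in terms of an operator that the theory itself provides.

\

The natural candidate is the Hamiltonian $H$. Let $X=\bR\times\Sigma$ with $\Sigma$ compact, and write $Z_\rho(\beta)$ and $Z_0(\beta)$ for the trace of $e^{-\beta H}$ in the sector $\rho$ and in the vacuum sector. The expected formula is
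\begin{equation}
\label{KW}
\lim_{\beta\to0}\frac{Z_\rho(\beta)}{Z_0(\beta)}=d(\rho)\ .
\end{equation}
For loop groups this is the Kac--Wakimoto formula \cite{KW88}. It also follows from modular invariance in two-dimensional conformal theories \cite{KL05,PS20}. Longo proved analogues in infinite volume, for KMS states and for Killing horizons \cite{Lon97,Lon01}.

\

Harlow and Ooguri conjectured that in any quantum field theory with a finite symmetry group $G$, on any compact $\Sigma$, the fraction of high energy states of type $\rho$ is $d(\rho)^2/|G|$ \cite{HO}. The canonical form of this statement is (\ref{KW}). It was proved in \cite{CMP} for free theories, and for couplings that are scaled with the temperature. An extension to conformal theories with a compact Lie group was derived in \cite{KLO} by an effective action argument. A general argument for finite groups was given by Mag\'an \cite{Mag}. In it, certain local operators $x$ built from charged fields are identified with $e^{\beta H/2}xe^{-\beta H/2}$ as $\beta\to0$. Since the state also depends on $\beta$, this step is an assumption on the dynamics.

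\

In the present work we prove the following results.
\begin{itemize}
\item[(A)] For a conformal net on $\bR\times S^s$, $s\geq2$, with any compact gauge group, $Z_\rho(\beta)\leq d(\rho)Z_0(\beta)$ for all $\beta$ (Theorem \ref{upper}). Formula (\ref{KW}) holds if the rescaled Gibbs states have locally normal limits (Theorem \ref{index}).
\item[(B)] For a finite group and any $\Sigma$, formula (\ref{KW}) holds if the charges are \emph{accessible}, that is, if they can be added to the Gibbs state by a local operation whose energy cost is $O(1/\beta)$ (Theorem \ref{twisted}). This applies to the $P(\phi)_2$ models with finitely many fields (Proposition \ref{pphi}).
\item[(C)] There is a two-dimensional theory with a local quartic interaction, a faithful $\bZ_2$ symmetry and $\log Z(\beta)$ bounded by a power of $1/\beta$, in which the ratio in (\ref{KW}) tends to zero along a sequence (Theorem \ref{counter}).
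\end{itemize}
Thus the conjecture does not follow from locality, positivity of the energy and existence of the Gibbs states. The positive results use neither modular invariance nor a thermal mass gap, and they allow the symmetry to be broken at high temperature. The model in (C) has infinitely many fields and is not conformal. We do not know whether the hypothesis in (A) can be dropped.

\

The paper has the following plan.

In \S\ref{prel} we fix the setting and define accessible charges.

In \S\ref{pos} we prove the upper bound, by showing that the heat kernel is completely positive.

In \S\ref{ind} we prove the lower bound and deduce (\ref{KW}).

In \S\ref{ex} we treat the two-dimensional models.

Appendix \ref{app} contains a lemma on standard forms of von Neumann algebras.

\section{Preliminaries}
\label{prel}

\subsection{Field nets and heat traces}

Let $\Sigma$ be a compact connected Riemannian manifold of dimension $s\geq1$. We denote by $K$ the poset of diamonds
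\[
O(t,x,r)=\{(t',x')\in\bR\times\Sigma:\ |t-t'|+\mathrm{dist}(x,x')<r\}\ ,
\]
with $r$ less than the injectivity radius.

\paragraph{Field nets.}
A \emph{field net} is an isotone family $\{\cF_O\}_{O\in K}$ of von Neumann algebras on a separable Hilbert space $\cH$, together with the following data.
\begin{itemize}
\item[(i)] A $\bZ_2$-grading of $\cH$ preserving each $\cF_O$. Homogeneous elements of causally disjoint diamonds commute, unless both are odd, in which case they anticommute.
\item[(ii)] An even Hamiltonian $H\geq0$ such that $\alpha_t=\Ad e^{itH}$ maps $\cF_O$ onto $\cF_{O+t}$.
\item[(iii)] A faithful continuous unitary representation $U$ of a compact metrizable group $G$, by even operators which commute with $H$ and normalize each $\cF_O$.
\end{itemize}
The observables are the fixed points $\cA_O=\cF_O^G$. We have $\cH=\bigoplus_\rho\cH_\rho\otimes\bC^{d(\rho)}$, where $\rho$ runs over the irreducible representations of $G$. For the Doplicher--Roberts field net, the $\cH_\rho$ are the sectors with finite statistics and $d(\rho)$ is the statistical dimension \cite{DR90}. We label the trivial representation by $0$ and put
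\[
Z_\rho(\beta)=\Tr_{\cH_\rho}e^{-\beta H}\ ,\qquad Z(\beta)=\Tr e^{-\beta H}\ ,\qquad Z(\beta,g)=\Tr\big(U(g)e^{-\beta H}\big)\ .
\]
Let $E_0$ be the projection onto $\cH_0$. When the traces are finite we have the \emph{neutral} and the \emph{full} Gibbs states on $B(\cH)$,
\[
\vf^0_\beta=Z_0(\beta)^{-1}\Tr(E_0e^{-\beta H}\,\cdot\,)\ ,\qquad \vf^{\cF}_\beta=Z(\beta)^{-1}\Tr(e^{-\beta H}\,\cdot\,)\ .
\]

\paragraph{Multiplets.}
Let $d=d(\rho)$. A \emph{$\rho$-multiplet} is a tuple $b=(b_1,\dots,b_d)$ of bounded operators of the same parity with $U(g)b_iU(g)^*=\sum_j\rho(g)_{ji}b_j$. We regard it as a row operator $\cH\otimes\bC^d\to\cH$, which intertwines $U\otimes\rho$ and $U$. It is \emph{isometric} if $b_i^*b_j=\delta_{ij}1$.

\begin{definition}
\label{acc}
Let $\vf_\beta$ be one of the two families of Gibbs states, and put $\|b\|_\beta^2=\sum_i\vf_\beta(b_i^*b_i)$. We call $\rho$ \textbf{accessible} for $\vf_\beta$ if for every $\eta>0$ there is $t_0>0$ with the following property. For each $O\in K$ and all $\beta$ small enough (depending on $\eta$ and $O$), the algebra $\cF_O$ contains an isometric $\rho$-multiplet $\psi$, which may depend on $\beta$, such that
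\[
\|\alpha_{\beta t}(\psi)-\psi\|_\beta\leq\eta\ ,\qquad |t|\leq t_0\ .
\]
\end{definition}

In words, with high probability $\psi$ changes the energy by at most a constant times the temperature. The constant need not be small.

\subsection{Conformal field nets}

A field net on $\bR\times S^s$, $s\geq2$, is \emph{conformal} if it has the following further properties.
\begin{itemize}
\item[(iv)] The time translations extend to a continuous representation $V$ of the universal cover of $SO_0(2,s+1)$ by even unitaries commuting with $U$. If $\gamma O\subseteq O'$, then $\Ad V(\gamma)$ maps $\cF_O$ into $\cF_{O'}$.
\item[(v)] There is a unit vector $\Omega$, invariant under $U$ and $V$, which is cyclic and separating for $\cF_W$, where $W=O(0,x_0,\pi/2)$. The modular operator $\Delta$ of $(\cF_W,\Omega)$ has the Bisognano--Wichmann property: $\Delta^{it}=V(\Lambda_W(-2\pi t))$, with $\Lambda_W$ the conformal flow preserving $W$.
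\item[(vi)] Each $\cF_O$ contains an isometric $\rho$-multiplet for every $\rho$.
\end{itemize}
These are the standard properties of such nets, see \cite{BGL93} for (v) and \cite{DR90} for (vi).

Let $\delta_\lambda$ be the dilations about $(0,x_0)$. They map $O(0,x_0,r)$ onto $O(0,x_0,r')$, where $\tan(r'/2)=\lambda\tan(r/2)$. Together with $\Lambda_W$ and the time translations $\tau_t$, they generate a subgroup locally isomorphic to $SL(2,\bR)$. We need two facts about it.

First, in any positive energy representation of this subgroup the closure of $\Delta^{1/4}V(\delta_{e^{-\beta}})\Delta^{-1/4}$ is $e^{-\beta H}$, for $\beta\geq0$. This identity was pointed out by Schroer and Wiesbrock and proved in \cite[\S2]{BDL}. Since $\theta_\beta=\Ad V(\delta_{e^{-\beta}})$ maps $\cF_W$ into itself, we get
\begin{equation}
\label{SW}
e^{-\beta H}\Delta^{1/4}x\Omega=\Delta^{1/4}\theta_\beta(x)\Omega\ ,\qquad x\in\cF_W\ .
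\end{equation}

Second, the generator of $\tau$ in the Lie algebra is a sum $p+p'$ of a Minkowski translation and a special conformal transformation. Conjugation by dilations scales these in opposite ways, so
\begin{equation}
\label{gamma}
\gamma_{\beta,t}:=\delta_\beta^{-1}\tau_{\beta t}\delta_\beta=\exp t(p+\beta^2p')\ .
\end{equation}

\section{Positivity of the heat kernel}
\label{pos}

The following bound requires no assumption on the thermal states. Its proof is an operator algebraic form of reflection positivity across the equator of $S^s$. For free bosons the underlying property is the twist positivity of Jaffe \cite{Jaf}.

\begin{theorem}
\label{upper}
Consider a conformal field net and $\beta>0$ with $Z_0(\beta)<\infty$. Then, for every $\rho$,
\[
Z_\rho(\beta)=Z_{\bar\rho}(\beta)\leq d(\rho)\,Z_0(\beta)\ .
\]
\end{theorem}

\begin{proof}
Put $T=e^{-\beta H/2}$ and $U(f)=\int f(g)U(g)\,dg$ for $f\in C(G)$, with the normalized Haar measure. Each $U(g)$ normalizes $\cF_W$ and fixes $\Omega$, so it commutes with $\Delta$. By (\ref{SW}),
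\[
TU(f)\,\Delta^{1/4}x\Omega=\Delta^{1/4}\,\theta_{\beta/2}\Big(\int f(g)\,U(g)xU(g)^*\,dg\Big)\Omega\ ,\qquad x\in\cF_W\ .
\]
Hence for $f\geq0$ the operator $TU(f)$ is completely positive in the sense of Appendix \ref{app}. Moreover
\[
TU(f)+TU(\|f\|_\infty-f)=\|f\|_\infty TE_0
\]
is Hilbert--Schmidt. By Lemma \ref{cp}(ii), $TU(f)$ is Hilbert--Schmidt for $f\geq0$, and then for all $f\in C(G)$. Taking for $f$ the complex conjugate of the character $\chi_\rho$, we see that $Z_\rho(\beta)$ is finite.

Now let $\zeta\in\bC$, $|\zeta|=1$, and $f=d(\rho)-\mathrm{Re}(\zeta\bar\chi_\rho)$. Then $f\geq0$ and $e^{-\beta H}U(f)$ is of trace class. By Lemma \ref{cp}(i), $\Tr(U(f_1)^*e^{-\beta H}U(f))\geq0$ for all $f_1\geq0$. Letting $f_1$ run through an approximate identity, we obtain
\[
0\leq\Tr\big(e^{-\beta H}U(f)\big)=d(\rho)Z_0(\beta)-\tfrac12\big(\zeta Z_\rho(\beta)+\bar\zeta Z_{\bar\rho}(\beta)\big)\ .
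\]
For $\zeta=i$ this gives $Z_\rho=Z_{\bar\rho}$, and for $\zeta=1$ it gives the inequality.
\end{proof}

In particular the trace class condition passes from the vacuum sector to every $\cH_\rho$.

\section{The index theorem}
\label{ind}

We now average charged fields over many distant diamonds. The averages become classical matrices as $\beta\to0$, and the KMS condition turns into a relation between these matrices. This use of asymptotic abelianness has its origin in the theory of the chemical potential \cite{AHKT,Lon01} and in the argument of Buchholz and Longo on graded KMS functionals \cite{BL}. Those works concern a fixed KMS functional in infinite volume. Here we work with the Gibbs states themselves, so as to keep track of the partition functions.

\subsection{Macroscopic matrices}

Let $g_\sigma$ be the centred Gaussian probability density of variance $\sigma^2$. For operators $y^1,\dots,y^n$ we write
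\[
\langle y\rangle=\frac1n\sum_{k=1}^n\int g_n(t)\,\alpha_{\beta t}(y^k)\,dt\ .
\]
Given $\rho$-multiplets $b^1,\dots,b^n$ which are entire analytic for $\alpha$, we put
\[
c^k=\alpha_{-i\beta/2}(b^k)\ ,\qquad C_{ij}=\langle b_i^*b_j\rangle\ ,\qquad D_{ij}=\langle c_jc_i^*\rangle\ .
\]
The $d\times d$ matrix $C$ and the transpose $D^{\mathsf t}$ are positive operators on $\cH\otimes\bC^d$. We denote by $\tr$ the sum of the diagonal entries.

\begin{lemma}
\label{macro}
Let $\rho$ be accessible for $\vf_\beta$, let $\eta>0$ and let $\beta_\nu\to0$. For $\beta=\beta_\nu$ and $\nu$ large we can choose $n=n_\nu$ and $b^1,\dots,b^n$ so that:
\begin{itemize}
\item[(i)] $\|b^k\|\leq1$, the $c^k$ are uniformly bounded, and $\vf_\beta(\tr C)\geq d-\eta$;
\item[(ii)] $\|\alpha_{i\beta/2}(y)-y\|\to0$ for every entry $y$ of $C$ or $D$;
\item[(iii)] for every such $y$, and with $a^k$ denoting one of $b_i^k$, $c_i^k$ or their adjoints,
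\[
\frac1n\sum_k\int g_n(t)\,\big\|[\alpha_{\beta t}(a^k),y]\big\|\,dt\to0\ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Definition \ref{acc} with $\eta'=\eta/(4\sqrt d)$ to get $t_0$. Fix $\sigma$ so small that $2\sqrt d\int_{|t|>t_0}g_\sigma\leq\eta'$.

For the moment fix $n$, and choose diamonds $O_1,\dots,O_n$ centred at time zero whose bases have disjoint closures. For small $\beta$ let $\psi^k$ be the multiplets in $\cF_{O_k}$ given by the definition, and set
\[
b^k=\int g_\sigma(t)\,\alpha_{\beta t}(\psi^k)\,dt\ ,\qquad\text{so that}\qquad c^k=\int g_\sigma(t+i/2)\,\alpha_{\beta t}(\psi^k)\,dt\ .
\]
Then $\|b^k\|\leq1$ and $\|c^k\|\leq\kappa:=e^{1/(8\sigma^2)}$. Also $\|b^k-\psi^k\|_\beta\leq2\eta'$ and $\|\psi^k\|_\beta=\sqrt d$, whence $\|b^k\|_\beta^2\geq d-\eta$. As $\vf_\beta$ is stationary, (i) follows. The norm in (ii) is at most $\kappa^2\|g_n(\cdot-i/2)-g_n\|_{L^1}$, which tends to zero as $n\to\infty$.

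For (iii), choose $\ell>0$ such that $O_k+t$ and $O_l+t'$ are causally disjoint for $k\neq l$ and $|t|,|t'|\leq\ell$. All our operators are smeared in time by Gaussians of width $O(\beta)$, so the contributions of times outside $[-\ell,\ell]$ vanish in norm as $\beta\to0$. The operator $y$ is a sum of $n$ even terms of norm at most $\kappa^2/n$. Up to the errors just mentioned, all of them but the $k$-th commute with $\alpha_{\beta t}(a^k)$. So the expression in (iii) is at most $3\kappa^3/n$ for $\beta$ small enough. It remains to let $n_\nu\to\infty$ slowly.
\end{proof}

\paragraph{Passing to the limit.}
Regard the entries of $C$ and $D$ as bounded sequences in $\nu$, modulo null sequences. By (iii) they generate a commutative unital $\mathrm C^*$-algebra $C(Y)$, and (iii) extends to any bounded sequence $y$ representing an element of $C(Y)$. Thus $C$ and $D$ become continuous functions on $Y$ with values in the positive $d\times d$ matrices, and $C\leq1$.

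Fix a free ultrafilter. The limit of the states $\vf_{\beta_\nu}$ along it is a probability measure $\mu$ on $Y$. Since $\tr(1-C)\geq1$ wherever $C$ is singular, (i) gives
\begin{equation}
\label{sing}
\mu\{\det C=0\}\leq\eta\ .
\end{equation}
With $T=e^{-\beta H/2}$ we shall use the relations
\begin{equation}
\label{kms}
b_j^kT=Tc_j^k\ ,\qquad T(b_i^k)^*=(c_i^k)^*T\ ,\qquad TC_{ij}=\alpha_{i\beta/2}(C_{ij})T\ ,
\end{equation}
together with their time translates.

\subsection{Arbitrary spatial manifolds}

\begin{theorem}
\label{lower}
Consider a field net with $Z_0(\beta)<\infty$ for all $\beta$. If $\rho$ is accessible for $\vf^0_\beta$, then
\[
\liminf_{\beta\to0}\frac{Z_\rho(\beta)+Z_{\bar\rho}(\beta)}{Z_0(\beta)}\geq2d(\rho)\ .
\]
\end{theorem}

\begin{proof}
Choose $\beta_\nu$ realizing the lower limit, which we may assume to be finite, and apply Lemma \ref{macro}. Let $Q$ be the projection onto the invariant vectors of $\cH\otimes\bC^d$. Then $\Tr(QT^2)=Z_{\bar\rho}$, and $bQ=E_0b$ for each $\rho$-multiplet $b$. For $\eps>0$ the operator $x=(C+\eps)^{-1}$ commutes with $U\otimes\rho$, hence with $Q$. If $b$ is a time translate of some $b^k$ and $c$ is the same translate of $c^k$, then (\ref{kms}) gives
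\[
\Tr(QTxT\,b^*b)=\Tr(E_0\,bTxTb^*)=Z_0\,\vf^0_\beta(cxc^*)\ .
\]
We average this identity over $k$ and $t$. The left side becomes $\Tr(QTx\,\alpha_{i\beta/2}(C)T)$. Since $\|xC\|\leq1$, its modulus is at most $Z_{\bar\rho}(1+o(1))$ by (ii). On the right side we use (iii) to move $x_{ij}$ to the left in $cxc^*=\sum c_ix_{ij}c_j^*$. Taking limits along the ultrafilter, we find
\[
\lim\frac{Z_{\bar\rho}}{Z_0}\geq\int_Y\tr\big((C+\eps)^{-1}D\big)\,d\mu\ .
\]
Next, $((c_i^k)^*)_i$ is a $\bar\rho$-multiplet, and $\alpha_{-i\beta/2}((c_i^k)^*)=(b_i^k)^*$. Using these multiplets in place of the $b^k$ replaces $(C,D)$ by $(D^{\mathsf t},C^{\mathsf t})$. So the same argument gives
\[
\lim\frac{Z_\rho}{Z_0}\geq\int_Y\tr\big((D+\eps)^{-1}C\big)\,d\mu\ .
\]
The sum of the two integrands increases as $\eps\downarrow0$. At a point where $C$ is invertible its limit is $+\infty$ if $D$ is singular. Otherwise the limit is $\sum_i(\lambda_i+\lambda_i^{-1})\geq2d$, where the $\lambda_i>0$ are the eigenvalues of $C^{-1/2}DC^{-1/2}$. By (\ref{sing}) and monotone convergence the lower limit is at least $2d(1-\eta)$, and $\eta$ is arbitrary.
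\end{proof}

For finite groups no separate upper bound is needed.

\begin{theorem}
\label{twisted}
Consider a field net with $Z(\beta)<\infty$ for all $\beta$. If $\rho$ is accessible for $\vf^{\cF}_\beta$ and $\rho(g)\neq1$, then $Z(\beta,g)/Z(\beta)\to0$ as $\beta\to0$. In particular, if $G$ is finite and each $g\neq1$ acts non-trivially in some accessible representation, then for every $\rho$ formula (\ref{KW}) holds and
\[
\lim_{\beta\to0}\frac{d(\rho)Z_\rho(\beta)}{Z(\beta)}=\frac{d(\rho)^2}{|G|}\ .
\]
\end{theorem}

\begin{proof}
Let $\beta_\nu\to0$ realize the upper limit of $|Z(\beta,g)|/Z(\beta)$, and apply Lemma \ref{macro}. For $h\in G$ define a functional on $C(Y)$ by $\mu_h(x)=\lim\vf_\beta^{\cF}(U(h)x)$. By the Cauchy--Schwarz inequality $\mu_h=w_h\mu$ with $\|w_h\|_{L^2(\mu)}\leq1$, and $w_1=1$. With $b$ and $c$ as in the previous proof, (\ref{kms}) gives
\[
\Tr\big(TU(h)xT\,b_i^*b_j\big)=Z\,\vf^{\cF}_\beta\big(c_jU(h)xc_i^*\big)=Z\sum_l\rho(h^{-1})_{lj}\,\vf^{\cF}_\beta\big(U(h)c_lxc_i^*\big)\ .
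\]
Averaging, and using (ii) and (iii), we obtain $\mu_h(xC_{ij})=\mu_h\big(x\,(D\rho(h)^{-1})_{ij}\big)$ for all $x\in C(Y)$. That is,
\[
w_h\,C=w_h\,D\rho(h)^{-1}\qquad\mu\text{-almost everywhere.}
\]
For $h=1$ this says $C=D$. For $h=g$ it then shows that $w_g$ vanishes where $C$ is invertible. By (\ref{sing}), $|\mu_g(1)|\leq\eta^{1/2}$, which proves the first claim. The second follows from $Z_\rho(\beta)=|G|^{-1}\sum_g\bar\chi_\rho(g)Z(\beta,g)$.
\end{proof}

\subsection{The conformal case}

The state $\vf^0_\beta\circ\Ad V(\delta_\beta)$ describes a system at fixed temperature on a sphere whose radius is proportional to $1/\beta$. We say that a conformal field net with $Z_0(\beta)<\infty$ for all $\beta$ is \emph{thermally regular} if, for some diamond $O$ centred at $(0,x_0)$, every weak$^*$ limit point as $\beta\to0$ of
\[
\omega_\beta:=\vf^0_\beta\circ\Ad V(\delta_\beta)\big|_{\cA_O}
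\]
is normal. This concerns the observables in the vacuum sector only. It expresses the usual assumption that the thermal state on flat space is reached through large spheres. The limit points need not be unique or factorial.

\begin{theorem}
\label{index}
Consider a conformal field net with any compact gauge group $G$ and with $Z_0(\beta)<\infty$ for all $\beta$. Formula (\ref{KW}) holds for every $\rho$ which is accessible for $\vf_\beta^0$. If the net is thermally regular, then every $\rho$ is accessible, so that
\[
d(\rho)=\lim_{\beta\to0}\frac{Z_\rho(\beta)}{Z_0(\beta)}=\sup_{\beta>0}\frac{Z_\rho(\beta)}{Z_0(\beta)}\quad\text{for all }\rho\ ,\qquad
|G|=\lim_{\beta\to0}\frac{Z(\beta)}{Z_0(\beta)}\in\mathbb N\cup\{\infty\}\ .
\]
\end{theorem}

\begin{proof}
The first claim follows from Theorems \ref{upper} and \ref{lower}. Suppose that the net is thermally regular. Let $O_0$ be a diamond centred at $(0,x_0)$ with closure in $O$, and let $\psi$ be an isometric $\rho$-multiplet in $\cF_{O_0}$. By (\ref{gamma}), $\gamma_{\beta,t}$ tends to the identity as $t\to0$, uniformly for $\beta\leq1$. So for small $t$ the operator
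\[
a_{\beta,t}=\sum_i\big|\Ad V(\gamma_{\beta,t})(\psi_i)-\psi_i\big|^2\ ,\qquad |x|^2:=x^*x\ ,
\]
lies in $\cA_O$.

Let $\beta_\nu\to0$ and $t_\nu\to0$. Then $a_{\beta_\nu,t_\nu}$ is a bounded positive sequence which tends strongly to zero. The weak$^*$ closure of $\{\omega_{\beta_\nu}\}$ consists of normal states, so this set is relatively weakly compact in the predual of $\cA_O$. By Akemann's theorem \cite{Ake}, a bounded $\sigma$-strong$^*$ null sequence tends to zero uniformly on such a set. Therefore $\omega_{\beta_\nu}(a_{\beta_\nu,t_\nu})\to0$. As the two sequences were arbitrary, for each $\eta>0$ there are $t_0,\beta_0>0$ with $\omega_\beta(a_{\beta,t})\leq\eta^2$ for $|t|\leq t_0$ and $\beta\leq\beta_0$.

The multiplet $\psi^\beta=\Ad V(\delta_\beta)(\psi)$ is localized in a diamond which shrinks to a point, and
\[
\|\alpha_{\beta t}(\psi^\beta)-\psi^\beta\|_\beta^2=\omega_\beta(a_{\beta,t})\ .
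\]
For small $\beta$, a rotation and a time translation move $\psi^\beta$ into any given diamond without changing this norm. Hence $\rho$ is accessible. The formula for $|G|$ follows from $Z=\sum_\rho d(\rho)Z_\rho$.
\end{proof}

\begin{remark}
Thermal regularity holds if the relative entropy of $\omega_\beta$ with respect to the vacuum on $\cA_O$ stays bounded as $\beta\to0$, because sets of bounded relative entropy are weakly compact \cite[Ch.~5]{OP}. In other words, it suffices that the Gibbs state has bounded relative entropy in a ball whose radius is a fixed multiple of $\beta$.
\end{remark}

\section{Applications and examples}
\label{ex}

\paragraph{Polynomial interactions on the circle.}
Let $\Sigma$ be the circle of length one. Consider finitely many real scalar fields with masses at least one and free Hamiltonian $H_0$. Let $P$ be a polynomial in the fields with positive definite leading form, and let
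\[
H=H_0+\int\wick{P}\,dx\ ,
\]
with Wick ordering relative to the Fock vacuum. We use the following standard facts \cite{GJ,SHK,HK}.

The operator $H$ is essentially self-adjoint and $H\geq\frac12H_0-\mathrm{const}$, so $e^{-\beta H}$ is of trace class. Semiboundedness persists if terms of lower degree with smooth coefficients are added. The dynamics has propagation speed at most one. Hence, after a constant is added to $H$, the time translates of the time zero algebras of intervals form a field net. Any closed group of orthogonal transformations preserving $P$ and the masses may serve as $G$.

\begin{proposition}
\label{pphi}
In such a model $Z(\beta,g)/Z(\beta)\to0$ for every $g\neq1$. So (\ref{KW}) holds if $G$ is finite.
\end{proposition}

\begin{proof}
We may assume that $G$ is the closed group generated by $g$, and that $\inf\mathrm{spec}\,H=0$. Write $\vf=\vf_\beta^{\cF}$. Let $\zeta\neq1$ be an eigenvalue of $g$. Smearing the corresponding combination of time zero fields in a given interval, we get a normal operator $\xi$ with $U(g)\xi U(g)^*=\zeta\xi$. The unitary $\psi=\xi/|\xi|$ is a multiplet for a character which is non-trivial on $g$. By Theorem \ref{twisted} it suffices to show that $\|\alpha_{\beta t}(\psi)-\psi\|_\beta\to0$ uniformly for $|t|\leq1$.

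By convexity of $\log Z$ we have $\frac\beta2\vf(H)\leq\log Z(\beta/2)=O(1/\beta)$. Let $W_a$ be the Weyl operator which translates the fields, along a fixed smooth function, so that $\xi\mapsto\xi+a$, $a\in\bR$. Then
\[
W_a^*HW_a+W_{-a}^*HW_{-a}-2H=\sum_{j\geq1}a^{2j}X_j\ ,
\]
a finite sum in which the $X_j$ are integrated Wick polynomials of lower degree than $P$. For each $\eps>0$ we have $\pm X_j\leq\eps H+\mathrm{const}_\eps$, so $\vf(X_j)=o(\beta^{-2})$. The expectation of the left side, multiplied by $\beta$, is the sum of the relative entropies of the two translated Gibbs states with respect to $\vf$. It tends to zero when $a=O(\sqrt\beta)$. By Pinsker's inequality, the distribution of $\xi/\sqrt\beta$ is asymptotically invariant under each real translation. Consequently $|\xi|/\sqrt\beta\to\infty$ in probability.

Let $F$ be a smooth function on $\bC$ with $F(z)=z/|z|$ for $|z|\geq1$. Then $\|F(\xi/\sqrt\beta)-\psi\|_\beta\to0$. Let $x$ be the real or the imaginary part of $F(\xi/\sqrt\beta)$, and write $\vf(x\alpha_t(x))=\int e^{itE}\mu(dE)$. The KMS condition gives $\mu(-dE)=e^{-\beta E}\mu(dE)$. The canonical commutation relations give $[x,[H,x]]=|\nabla x|^2$ as forms, with the gradient taken in field space. Since $\nabla F$ is bounded and vanishes at infinity,
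\[
\int_{E>0}\beta E\,(1-e^{-\beta E})\,\mu(dE)=\beta\int E\,\mu(dE)=\frac\beta2\,\vf(|\nabla x|^2)\to0\ .
\]
For $|t|\leq1$, the quantity $\|\alpha_{\beta t}(x)-x\|_\beta^2=2\int(1-\cos\beta Et)\,\mu(dE)$ is bounded by a constant times the left side.
\end{proof}

\paragraph{A counterexample.}
We now make a charge inaccessible by coupling it to a large number of heavy fields. These are almost invisible at low temperature. When they become thermally excited, they give the charged field a mass much larger than the temperature. The mechanism is akin to the entropic order of \cite{HHKLP}.

\begin{theorem}
\label{counter}
There is a field net on $\bR\times S^1$ with $G=\bZ_2$, generated by countably many massive scalar fields with a local quartic interaction, with the following properties. Each $\cF_O$ contains an odd unitary for $G$, we have $\log Z(\beta)=O(\beta^{-92})$ as $\beta\to0$, and the heat trace $Z_1$ of the charged sector satisfies
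\[
\liminf_{\beta\to0}\frac{Z_1(\beta)}{Z_0(\beta)}=0\ .
\]
\end{theorem}

In particular, the numbers of charged and of neutral states with energy at most $E$ are not asymptotically equal as $E\to\infty$, since that would imply $Z_1/Z_0\to1$.

We need a variant of Nelson's estimate \cite{Nel}. By a \emph{polynomial} we now mean an element of the Wiener chaos of degree at most four of some Gaussian measure. On polynomials all $L^p$ norms, $1\leq p<\infty$, are equivalent, and
\begin{equation}
\label{tail}
\bP(|Y|>t)\leq c_1\exp\big(-c_2(t/\|Y\|_2)^{1/2}\big)
\end{equation}
with universal constants \cite{Jan}. We call $Y$ \emph{$A$-stable} if for every $\kappa\geq e$ there is a polynomial $Y_\kappa$ with
\[
Y_\kappa\geq-A(\log\kappa)^2\ ,\qquad\|Y-Y_\kappa\|_2\leq A\kappa^{-1/4}\ .
\]

\begin{lemma}
\label{nelson}
Let $1\leq p<\infty$.
\begin{itemize}
\item[(i)] If $Y$ is $A$-stable, then $\|e^{-Y}-1\|_p\leq c(A,p)\|Y\|_2$.
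\item[(ii)] Let $Y'_m$ be $A$-stable for a fixed $A$, and let $Y_m$ be $A_m$-stable with $A_m\to\infty$. If $\|Y_m-Y_m'\|_2\leq A_m^{-4}$, then $\|e^{-Y_m}-e^{-Y'_m}\|_p\to0$. The Gaussian measure may depend on $m$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\geq2A$ take $\log\kappa=u:=(t/2A)^{1/2}$. Then (\ref{tail}), applied to $Y-Y_\kappa$, gives
\begin{equation}
\label{tail2}
\bP(Y<-t)\leq c_1\exp\big(-c_2\,u\,e^{u/8}\big)\ .
\end{equation}
So $\bE e^{-qY}$ is bounded in terms of $A$ and $q$. Now (i) follows from H\"older's inequality and $|e^{-y}-e^{-y'}|\leq|y-y'|(e^{-y}+e^{-y'})$.

For (ii) it suffices, in the same way, to bound $\bE e^{-qY_m}$ for large $m$. If $t\geq A_m^3$ we use (\ref{tail2}) for $Y_m$, where $u\geq t^{1/3}/\sqrt2$. If $t\leq A_m^3$ we use (\ref{tail2}) for $Y_m'$, together with
\[
\bP\big(|Y_m-Y_m'|>t/2\big)\leq c_1\exp\big(-c_2\,t\,(A_m/2)^{1/2}\big)\ .
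\]
In both ranges $\bP(Y_m<-t)=O(e^{-(q+1)t})$, uniformly for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The model.} Let $\Phi_0$ be a single field of mass $m_0=1$. The generator $g$ of $\bZ_2$ changes its sign and fixes all other fields. For $k\geq1$ let $\Phi_k$ have $N_k=m_k^{90}$ components of mass $m_k$, where $m_0<m_1<\cdots$ are integers. Put
\[
R_k=\sum_{j<k}|\Phi_j|^2\ ,\qquad S_k=\frac{|\Phi_k|^2}{N_k}\ ,\qquad P_k=(\eps_kR_k+\Lambda_kS_k)^2\ ,\qquad I_k=\int\wick{P_k}\,dx\ .
\]
At inverse temperature $\beta$, the variance of a free field of mass $m$ exceeds the vacuum variance by
\[
c(m,\beta)=\sum_{p\in2\pi\bZ}\frac1{\omega_p(e^{\beta\omega_p}-1)}\ ,\qquad\omega_p=(p^2+m^2)^{1/2}\ .
\]
As $m\to\infty$ this decays exponentially for fixed $\beta$, whereas $c(m,1/m)$ has a positive limit. We set $\beta_k=1/m_k$ and define $\Lambda_k$ by
\[
4\eps_k\Lambda_k\,c(m_k,\beta_k)=m_k^4\ .
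\]
Let $r_k(\beta)=Z(\beta,g)/Z(\beta)$ be computed in the model with fields $\Phi_0,\dots,\Phi_k$ and interaction $I_1+\dots+I_k$. We choose inductively first $\eps_k\in(0,1]$ and then $m_k$ so that
\begin{itemize}
\item[(a)] $\|I_k\|_4\leq2^{-k}$ and $\|e^{-I_k}\|_{4^k}\leq1+2^{-k}$ for the vacuum measure of the time zero fields;
\item[(b)] $|r_k(\beta_j)-r_{k-1}(\beta_j)|\leq2^{-k}$ for $1\leq j<k$;
\item[(c)] $r_k(\beta_k)\geq1-2^{-k}$.
\end{itemize}
In the inductive step we drop the index $k$. Implied constants may depend on the previous choices and on $\eps$, but not on $m$. Note that $\Lambda$ is comparable to $m^4$.

\smallskip
\emph{Gaussian estimates.} By the Feynman--Kac formula, $Z(\beta)$ and $Z(\beta,g)$ equal their free values times $\bE^\pm e^{-\mathcal I}$. Here $\mathcal I$ is the interaction integrated over $[0,\beta]\times S^1$, and $\bE^\pm$ is the free Euclidean measure for which $\Phi_0$ is periodic or antiperiodic in time. Below, $\int$ denotes integration over this torus or, for the vacuum measure, over the circle. Let $v\leq1$ be the corresponding volume.

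For all the measures that we use, the equal time covariance has Fourier coefficients $O(1/(1+|p|))$. Cut off the spatial momenta at $|p|\leq\kappa$. Then each component has variance $O(\log\kappa)$. Let a tilde denote Wick ordering relative to the measure in use. The integral of such a Wick monomial of degree between one and four has $L^2$ norm $O(v)$, and the cutoff changes it by $O(v\kappa^{-1/4})$. Indeed, by the triangle inequality in time it suffices to consider a fixed time. There the squared norm is bounded by a multiple of $\sum\prod_i(1+|p_i|)^{-1}$, summed over $\sum_ip_i=0$, and the terms with some $|p_i|>\kappa$ contribute $O(\kappa^{-1/2})$. By independence of the components, both estimates gain a factor $N^{-1/2}$ for $\widetilde S$, $\widetilde{S^2}$ and $\widetilde R\,\widetilde S$.

Let $c$ be the excess variance of a component of $\Phi_k$, which is zero for the vacuum measure. Changing the Wick ordering of $\Phi_k$ gives
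\begin{equation}
\label{dec}
\begin{aligned}
\wick{P_k}&=\eps^2\wick{R^2}+2\eps\Lambda c\,\wick{R}+(1+2/N)\Lambda^2c^2+y\ ,\\
y&=2\eps\Lambda\,\wick{R}\,\widetilde S+\Lambda^2\,\widetilde{S^2}+2(1+2/N)\Lambda^2c\,\widetilde S\ .
\end{aligned}
\end{equation}
In all cases below $c=O(1)$, and the variances of the components of $\Phi_0,\dots,\Phi_{k-1}$ differ from their Wick ordering constants by $O(\log m)$. Therefore
\begin{equation}
\label{small}
\Big\|\int y\Big\|_2=O(m^8N^{-1/2})=O(m^{-37})\ .
\end{equation}
Moreover, the two polynomials called $Y$ below are $m^9$-stable for large $m$. To see this, write the integrand in terms of Wick monomials for the measure in use and cut off the fields. The $L^2$ error is $O(m^8\kappa^{-1/4})$. The cut off integrand is bounded below by
\[
\eps^2R^2+\Lambda^2S^2-O(m^4\log\kappa)\,R-O(m^8\log\kappa)\,S-O\big(m^8(\log\kappa)^2\big)\ ,
\]
and on completing the squares this is at least $-O(m^8)(\log\kappa)^2$.

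\smallskip
\emph{Conditions (a) and (b).} Use the vacuum measure or $\bE^\pm$ at $\beta_j$, $j<k$. Put
\[
Y=\int\wick{P_k}\ ,\qquad Y'=\eps^2\int\wick{R^2}\ .
\]
The polynomial $Y'$ does not depend on $m$, and it is $A$-stable with $A$ independent of $\eps\leq1$. By Lemma \ref{nelson}(i), $Y'\to0$ and $e^{-Y'}\to1$ in every $L^p$, $p<\infty$, as $\eps\to0$. For fixed $\eps$ the number $c$ is zero or exponentially small in $m$, so $\|Y-Y'\|_2=O(m^{-37})$ by (\ref{dec}) and (\ref{small}). By Lemma \ref{nelson}(ii), $e^{-Y}-e^{-Y'}\to0$ in every $L^p$ as $m\to\infty$.

This gives (a) for a small $\eps$ and all large $m$. It also gives (b), because the exponential of the previous interaction is a fixed element of $L^2$, and the free partition function of $\Phi_k$ cancels in $r_k$. We fix such an $\eps$.

\smallskip
\emph{Condition (c).} Let $\beta=1/m$. Now $2\eps\Lambda c=m^4/2$, and we absorb the term $\frac12m^4\int\wick{R}\,dx$ into the free Hamiltonian. Up to an additive constant, which cancels in $r_k$, this replaces each $m_j$, $j<k$, by $(m_j^2+m^4)^{1/2}$. We apply the Feynman--Kac formula relative to the new free Hamiltonian. All masses are now at least $1/\beta$, so the Gaussian estimates hold uniformly in $m$. The ratio of the free traces is
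\[
\prod_{p\in2\pi\bZ}\tanh\Big(\frac{(p^2+1+m^4)^{1/2}}{2m}\Big)\ ,
\]
which tends to one.

Let $Q=P_1+\dots+P_{k-1}+\eps^2R^2$, a fixed polynomial in $\Phi_0,\dots,\Phi_{k-1}$ which is bounded below by $\eps^2R^2$. Write $\int\wick{Q}=e_\pm+Y'$, where $e_\pm$ is the mean for $\bE^\pm$. The means are $\beta$ times a fixed quadratic polynomial in the excess variances. These are $O(\log m)$, and they depend on the sign only through an exponentially small term. Hence $e_+-e_-\to0$.

The polynomial $Y'$ is an integral of Wick monomials with coefficients $O(\log m)$ over a volume $1/m$. So $\|Y'\|_2\to0$. Its cut off version is at least $-O(1/m)(\log\kappa+\log m)^2$, so $Y'$ is $A$-stable with a fixed $A$. By (\ref{dec}), the remaining interaction is $e_\pm+Y$, with
\[
Y=Y'+\int y\ ,
\]
plus a constant which does not depend on the sign. By (\ref{small}) and both parts of Lemma \ref{nelson}, $\bE^\pm e^{-Y}\to1$. Thus $r_k(1/m)\to1$, and (c) holds for large $m$.

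\smallskip
\emph{The limit.} We now work on the Fock space of all the fields, with free Hamiltonian $H_0$. Since the masses $m_k$ are distinct integers and $N_k=m_k^{90}$, we have $\log\Tr e^{-\beta H_0}=O(\beta^{-92})$.

Let $J_n=I_1+\dots+I_n$. By (a), $J_n$ converges in $L^4$ to some $J$. By (a) and H\"older's inequality with exponents $2^k$, we have $\sup_n\|e^{-J_n}\|_q<\infty$ for every $q<\infty$. Under these two conditions the theory of hypercontractive semigroups \cite{SHK} shows that $H=H_0+J$ is essentially self-adjoint, that $H_0+J_n\to H$ in the norm resolvent sense, and that $\frac12H_0+J_n$ is bounded below uniformly in $n$.

By the min-max principle, the eigenvalues of $H_0+J_n$ and of $H$ dominate those of $\frac12H_0-\mathrm{const}$. It follows that $e^{-\beta(H_0+J_n)}\to e^{-\beta H}$ in trace norm, and that $\log Z(\beta)=O(\beta^{-92})$. The bound on the propagation speed passes to the strong limit. So $H$, shifted by a constant, defines a field net. The sign of a smeared field $\Phi_0$ is a local unitary which is odd for $G$.

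Finally, by (b) and (c),
\[
\frac{Z_0(\beta_j)-Z_1(\beta_j)}{Z_0(\beta_j)+Z_1(\beta_j)}=\lim_{n\to\infty}r_n(\beta_j)\geq1-2^{1-j}\ .
\]
Hence $Z_1(\beta_j)/Z_0(\beta_j)\to0$.
\end{proof}

\appendix

\section{Completely positive operators on a standard Hilbert space}
\label{app}

Let $M$ be a von Neumann algebra on $\cH$ with a cyclic and separating unit vector $\Omega$, and put $j(x)=\Delta^{1/4}x\Omega$. Recall that the natural cone, the closure of $j(M_+)$, is self-dual. We call $S\in B(\cH)$ \emph{completely positive} if $Sj(x)=j(\theta(x))$ for a completely positive map $\theta:M\to M$. Part (i) of the next lemma belongs to the theory of matrix ordered standard forms \cite{SW}.

\begin{lemma}
\label{cp}
Let $S_1,S_2$ be completely positive.
\begin{itemize}
\item[(i)] If both are Hilbert--Schmidt, then $\Tr(S_1^*S_2)\geq0$.
\item[(ii)] If $S_1+S_2$ is Hilbert--Schmidt, then so is $S_1$.
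\end{itemize}
\end{lemma}

\begin{proof}
Identify the Hilbert--Schmidt operators with $\cH\otimes\overline\cH$. The algebra $N=M\,\bar\otimes\,\overline M$ acts on this space with cyclic and separating vector $\Omega\otimes\overline\Omega$. The corresponding embedding $\hat\jmath$ sends $y\otimes\bar x$ to the rank one operator $|j(y)\rangle\langle j(x)|$.

For $S$ completely positive, define a functional on the algebraic tensor product $N_0=M\odot\overline M$ by $\vartheta_S(y\otimes\bar x)=\langle Sj(x),j(y)\rangle$. If $z=\sum_{i=1}^ny_i\otimes\bar x_i$, then
\[
\vartheta_S(z^*z)=\sum_{i,k}\big\langle j(\theta(x_i^*x_k)),\,j(y_i^*y_k)\big\rangle\geq0\ ,
\]
because this is the scalar product of two vectors in the natural cone of $M_n(M)$. If $S$ is Hilbert--Schmidt, then $\vartheta_S(z)=\langle S,\hat\jmath(z)\rangle$. This formula extends $\vartheta_S$ to a normal functional on $N$, which is positive by Kaplansky's theorem. So $S$ lies in the natural cone of $N$, and (i) follows.

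For (ii) let $S=S_1+S_2$. On $N_0$ we have $0\leq\vartheta_{S_1}\leq\vartheta_S$. Therefore $\vartheta_{S_1}$ is given by a positive contraction in the commutant of the GNS representation of $\vartheta_S$. It thus extends to a normal positive functional on $N$ dominated by $\vartheta_S$.

We use the Haagerup spaces $L^p(N)$ \cite{Ter}, identifying $\cH\otimes\overline\cH$ with $L^2(N)$. Let $h\in L^1(N)$ be the density of the state given by $\Omega\otimes\overline\Omega$, so that $\hat\jmath(z)=h^{1/4}zh^{1/4}$. Regard $S$ as an element of $L^2(N)_+$, and form its square root in $L^4(N)$. The density of $\vartheta_S$ is
\[
h^{1/4}Sh^{1/4}=a^*a\ ,\qquad a=S^{1/2}h^{1/4}\in L^2(N)\ .
\]
Being dominated by $a^*a$, the density of $\vartheta_{S_1}$ has the form $a^*ua$ with $u\in N$, $0\leq u\leq1$. Then $S'=S^{1/2}uS^{1/2}$ belongs to $L^2(N)$, and $\vartheta_{S_1}(z)=\langle S',\hat\jmath(z)\rangle$. So $S_1$ has the same matrix elements on the dense set $j(M)$ as the Hilbert--Schmidt operator $S'$.
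\end{proof}

\end{document}
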